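\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\vf}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Integration in multiply connected domains]{Interior distance and the integration operator on $H^\infty$ in multiply connected domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that integration is bounded in the uniform norm on a finitely connected plane domain exactly when the interior diameter is finite, and that this criterion fails for infinitely connected domains. Both facts come from comparing the interior distance with the distance defined by analytic functions with bounded derivative. For $n$-connected domains the worst ratio lies between constant multiples of $\sqrt{\log n/\log\log n}$ and $\log n$.
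\end{abstract}
\maketitle

\section{Introduction and statements of results}

Let $O\subset\bC$ be a domain, and let $H^\infty_e(O)$ be the closed subspace of $H^\infty(O)$ formed by the functions that have a single-valued primitive. For $p\in O$ the integration operator is
$$
J_pf(z)=\int_p^z f(\zeta)\,d\zeta,\qquad f\in H^\infty_e(O),\ z\in O.
$$
We call $J_p$ bounded, or compact, if it is so as an operator into $H^\infty(O)$. By the closed graph theorem, $J_p$ is bounded exactly when every analytic function on $O$ with bounded derivative is bounded.

Write $d_O(p,q)$ for the infimum of the lengths of the paths that join $p$ to $q$ in $O$, and $\diam_I O=\sup_{p,q}d_O(p,q)$ for the interior diameter. The analytic counterpart of $d_O$ is the metric
$$
X_O(p,q)=\sup\{|F(q)-F(p)|:\ F\text{ analytic in }O,\ |F'|\le1\}.
$$
Clearly
\begin{equation}\label{trivial}
|p-q|\le X_O(p,q)\le d_O(p,q),\qquad \|J_p\|=\sup_{q\in O}X_O(p,q).
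\end{equation}

If $O$ is the image of the unit disk $\bD$ under a univalent map $g$, then $H_e^\infty(O)=H^\infty(O)$, and $J_{g(0)}$ is a copy of the Volterra operator $T_gf(z)=\int_0^zfg'$. Anderson, Jovovic and Smith \cite{AJS} asked for a geometric description of the simply connected domains on which $J_p$ is bounded or compact. Smith, Stolyarov and Volberg \cite{SSV} proved that, for these domains, boundedness is equivalent to $\diam_IO<\infty$. Their method was extended to compactness and to weighted spaces in \cite{ELPSW}, and to symbols with $\log g'$ in the Bloch space in \cite{Lin}. For general $g$, a criterion in terms of Cauchy transforms is given in \cite{CPPR}.

Recently MacMahon \cite{Mac} raised the problem of describing all plane domains that carry an unbounded analytic function with bounded derivative. He treated the simply connected ones, and proved for them the two-point estimate $d_O\le CX_O$ with an absolute constant.

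The proofs in \cite{SSV} and \cite{Mac} straighten one hyperbolic geodesic by means of a bounded analytic function. In a multiply connected domain such a function must also have zero periods, and paths from different homotopy classes compete. We show that the criterion of \cite{SSV} holds for every finite connectivity, and that some restriction of this kind is necessary.

\begin{theorem}\label{finite}
Let $O$ be a finitely connected plane domain and $p\in O$. Then $J_p$ is bounded if and only if $\diam_IO<\infty$, and $J_p$ is compact if and only if $(O,d_O)$ is totally bounded.
\end{theorem}

\begin{theorem}\label{infinite}
There is a bounded plane domain $O$ with $\diam_IO=\infty$ on which $J_p$ is bounded, and even compact.
\end{theorem}

Behind both statements is a quantitative result. Let $\Lambda(n)$ be the supremum of $d_O(p,q)/X_O(p,q)$ over all distinct $p,q\in O$ and all domains $O\subset\bC$ whose complement in the Riemann sphere has at most $n$ components. The estimate of \cite{Mac} says that $\Lambda(1)<\infty$.

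\begin{theorem}\label{rate}
There are absolute constants $c,C>0$ such that
$$
c\,\sqrt{\frac{\log n}{\log\log n}}\le\Lambda(n)\le C\log n,\qquad n\ge3.
$$
\end{theorem}

Nothing is assumed about the size, shape or separation of the complementary components. The two bounds do not match, and we do not know the exact order of $\Lambda(n)$.

Section 2 derives Theorem \ref{finite} from the upper bound in Theorem \ref{rate}, and Section 3 proves that bound. The lower bound and Theorem \ref{infinite} come from one construction, given in Section 4.

\medskip

{\it Notation for constants.} Constants $C$ are absolute unless a dependence is shown, and may change from line to line. We write $A\lesssim B$ for $A\le CB$, and $A\approx B$ when $A\lesssim B\lesssim A$. The open disk with center $z$ and radius $r$ is $B(z,r)$, and $dA$ is area measure.

\section{The proof of Theorem \ref{finite}, assuming Theorem \ref{rate}}\label{sec2}

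For an arbitrary domain, \eqref{trivial} shows that $J_p$ is bounded if and only if $(O,X_O)$ is bounded. Likewise, $J_p$ is compact if and only if $(O,X_O)$ is totally bounded. Indeed, the image of the unit ball consists of functions that vanish at $p$ and are $1$-Lipschitz for $X_O$, so total boundedness gives compactness by the Arzel\`a--Ascoli theorem. Conversely, if $F_1,\dots,F_k\in H^\infty(O)$ form an $\eps$-net for this image, then
$$
X_O(z,w)\le2\eps+\max_j|F_j(z)-F_j(w)|,
$$
and so $O$ is a finite union of sets of $X_O$-diameter at most $3\eps$.

When $O$ is finitely connected, Theorem \ref{rate} makes $X_O$ and $d_O$ comparable. Theorem \ref{finite} follows.

\section{The proof of the upper bound in Theorem \ref{rate}}

We pass to a dual problem, as is customary for analytic capacity \cite{Gar}, and extract a short path from a solution of that problem. Call a bounded domain \emph{polygonal} if its boundary consists of finitely many disjoint simple closed polygons. The following lemma contains most of the work.

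\begin{lemma}\label{main}
Let $n\ge3$, and let $G$ be a polygonal domain with at most $n$ boundary components. Let $p,q\in G$ be distinct and let $\nu\in C_c^\infty(G)$. Suppose that the multivalued function
\begin{equation}\label{phi}
\vf(z)=\log\frac{z-q}{z-p}+\int\frac{\nu(w)}{z-w}\,dA(w)
\end{equation}
is locally constant off a compact subset of $G$. Then
$$
d_G(p,q)\lesssim\big(|p-q|+\|\nu\|_1\big)\log n .
$$
\end{lemma}

\subsection{The proof of the upper bound, assuming Lemma \ref{main}}

Let $O$ have at most $n$ complementary components, and put $X=X_O(p,q)$. By Montel's theorem, applied along an exhaustion of $O$, there is a domain $O'\ni p,q$ with compact closure $E\subset O$ such that $X_{O'}(p,q)\le2X$. The Hahn--Banach theorem gives a complex measure $\nu_0$ on $E$ with $\|\nu_0\|\le2X$ and
$$
\int F'\,d\nu_0=F(q)-F(p)
$$
for all $F$ analytic near $E$.

Let $E'\subset O$ be the closed $\eps$-neighborhood of $E$, with $\eps$ small. Let $\nu$ be the convolution of $\nu_0$ with a smooth radial probability density supported in $B(0,\eps)$. Then $\|\nu\|_1\le 2X$. By the mean value property, $\int F'\nu\,dA=F(q)-F(p)$ for all $F$ analytic near $E'$. The choice $F(w)=1/(z-w)$ shows that the function \eqref{phi}, which is analytic off $E'$, has zero derivative there.

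Take a polygonal domain containing $E'$ with closure in $O$, and add to it those of its complementary components that lie in $O$. The resulting polygonal domain $G\subset O$ has at most $n$ boundary components. By Lemma \ref{main} and \eqref{trivial},
$$
d_O(p,q)\le d_G(p,q)\lesssim X\log n .
$$

\subsection{Three auxiliary lemmas}

For the rest of this section $G$ and $\vf$ are as in Lemma \ref{main}. After a dilation we may assume that $|p-q|+\|\nu\|_1=1$. Note that $\dbar\vf=\pi\nu$ off $p$ and $q$. Let $\mu$ be the sum of $|\nu|\,dA$ and point masses $|p-q|$ at $p$ and at $q$, and put
$$
P(z,r)=\int\frac{r^2\,d\mu(w)}{(r+|w-z|)^2}\le2 .
$$

\begin{lemma}\label{osc}
Let $p,q\notin B(z,2r)$. Fix a branch of $\vf$ in $B=B(z,r)$, and let $\vf_B$ be its mean over $B$. Then

\textup{1)} $\int_B|\vf-\vf_B|\,dA\lesssim rP(z,r)$\textup{;}

\textup{2)} if $E\subset\overline{B(z,r/2)}\setminus G$ is a continuum and $c$ is the value of $\vf$ on $E$, then $|c-\vf_B|\diam E\lesssim P(z,r)$.
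\end{lemma}

\begin{proof}
If $|w-z|<2r$, then $\int_B|\zeta-w|^{-1}dA(\zeta)\lesssim r$. For other $w$, the oscillation of $1/(\zeta-w)$ on $B$ is $\lesssim r|w-z|^{-2}$. On $B$ the derivative of the logarithm in \eqref{phi} is $\lesssim|p-q|(|z-p|^{-2}+|z-q|^{-2})$. These bounds give 1).

For 2) we may assume $\diam E>0$. Let $f$ map the outer component of the complement of $E$ conformally onto $\bD$, with $f(\zeta)=b/\zeta+\cdots$ at infinity, and put $f=0$ elsewhere. Koebe's theorem gives $|b|\ge\frac14\diam E$. Take $\chi\in C_c^\infty(B)$ with $0\le\chi\le1$, $\chi=1$ on $B(z,2r/3)$ and $|\nabla\chi|\lesssim1/r$. Since $\vf=c$ near $E$, the function $\chi f(\vf-c)$ is smooth with compact support, so its $\dbar$-derivative has integral zero. Also $\int f\dbar\chi\,dA=-\pi b$. Hence
$$
\pi b(\vf_B-c)=\pi\int\chi f\nu\,dA+\int f(\vf-\vf_B)\dbar\chi\,dA,
$$
and 2) follows from 1).
\end{proof}

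The next lemma bounds from below the cost of taking different values on the two sides of a channel. It is important that the weight decays with the \emph{interior} distance. The use of a Gaussian in a strip goes back to \cite{SSV}; see also \cite{Mac}.

\begin{lemma}\label{channel}
Let $W$ be a Jordan domain with rectifiable boundary, $z_0\in W$, and $r=\dist(z_0,\partial W)$. Let $\partial W$ be divided into two arcs $I_0,I_1$, each of harmonic measure at least $\kappa>0$ at $z_0$. If $v$ is smooth near $\overline W$ and $c_0,c_1\in\bC$, then
$$
\frac{r|c_1-c_0|}{C(\kappa)}\le\int_W\frac{|\dbar v(z)|\,dA(z)}{(1+d_W(z_0,z)/r)^{8}}
+\sum_{j=0}^1\int_{I_j}\frac{|v(z)-c_j|\,|dz|}{(1+|z-z_0|/r)^{8}} .
$$
\end{lemma}

\begin{proof}
Assume $r=1$, and let $g:\bD\to W$ be conformal with $g(0)=z_0$. Then $|g'(0)|\approx1$ and $g'\in H^1$. Put
$$
L(\zeta)=\int_0^1|g'(t\zeta)|\,dt\ge d_W(z_0,g(\zeta)).
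$$
We first find a function that decays like $L^{-8}$, using a classical estimate of integral means (see \cite[Chapter 8]{Pom}). Let $a=1/10$, and let $I(t)$ be the mean of $|g'|^a$ over $|\zeta|=t$. From $|g''/g'|\le6/(1-|\zeta|^2)$ we get $(tI')'\le36a^2t(1-t^2)^{-2}I$. As $I$ increases, it follows that $I'/I\le18a^2t/(1-t^2)$, whence $I(t)\lesssim(1-t)^{-9a^2}$. The distortion theorem gives
$$
L(\zeta)^a\lesssim\sum_{k\ge0}2^{-ka}\big|g'\big((1-2^{-k})\zeta\big)\big|^a .
$$
Since $9a^2<a$, the circular means of $L^a$ are $\lesssim1$. The function $\log(1+L)$ is subharmonic, because sums of moduli of analytic functions have subharmonic logarithms. It therefore has a harmonic majorant $h$ with $h(0)\lesssim1$. With $\tilde h$ a conjugate of $h$, the function $f_0=e^{-8(h+i\tilde h)}$ satisfies
$$
|f_0|\le(1+L)^{-8},\qquad|f_0(0)|\gtrsim1 .
$$

Next let $\tau$ map the strip $|\im\zeta|<1$ conformally onto $\bD$, so that the boundary lines go to the arcs $g^{-1}(I_j)$ and $\tau(iy_0)=0$ for a real $y_0$. Then $|y_0|\le1-2\kappa$. Put $\Psi=(f_0\circ\tau)\,(g\circ\tau)'$. The distortion theorem and Cauchy's estimate give, with $C=C(\kappa)$,
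$$
|\Psi(iy_0)|\ge1/C,\qquad|\Psi'(x+iy_0)|\le Ce^{C|x|},\quad x\in\bR .
$$
Define $f_1\in H^\infty(\bD)$ by $f_1(\tau(\zeta))=\sigma^{-1}e^{-(\zeta-iy_0)^2/\sigma^2}$, where $0<\sigma<1$. The integral of $f_0f_1g'$ along $\tau(\bR+iy_0)$ differs from $\sqrt\pi\,\Psi(iy_0)$ by at most $C(\kappa)\sigma$. Fix a small $\sigma=\sigma(\kappa)$. As $f_0f_1g'\in H^1$, its primitive is continuous on $\overline\bD$ and absolutely continuous on the circle, so the contour may be moved to $g^{-1}(I_1)$. Thus $f=(f_0f_1)\circ g^{-1}$ satisfies
$$
\Big|\int_{I_1}f\,dz\Big|\ge\frac1{C(\kappa)},\qquad|f(z)|\le\frac{C(\kappa)}{(1+d_W(z_0,z))^{8}} .
$$
Finally, the theorems of Cauchy and Green, applied in $g(t\bD)$ with $t\to1$, yield
$$
(c_1-c_0)\int_{I_1}f\,dz=2i\int_Wf\,\dbar v\,dA-\sum_{j=0}^1\int_{I_j}f\,(v-c_j)\,dz .
$$
Since $d_W(z_0,z)\ge|z-z_0|$, the lemma follows.
\end{proof}

Call a disk $B$ a \emph{window} if $\overline B$ contains neither $p$, nor $q$, nor a whole component of $\partial G$, and $\partial B$ passes through no vertex of $\partial G$ and is tangent to no side. Every component $W$ of $G\cap B$ is then a Jordan domain with piecewise smooth boundary. The set $\partial W\cap\partial G$ consists of finitely many arcs, and a branch of $\vf$ in $\overline B$ is constant on each of them.

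We call $W$ a \emph{junction} if this constant changes at least three times in one circuit of $\partial W$. If $W$ is not a junction, then $\vf$ takes at most two values on $\partial W\cap\partial G$. When there are two, say $c_0$ and $c_1$, the curve $\partial W$ splits into arcs $I_0,I_1$ with $\vf=c_j$ on $I_j\cap\partial G$.

\begin{lemma}\label{count}
In a family of windows with disjoint closures, at most $2n$ contain a junction.
\end{lemma}

\begin{proof}
Let $W_1,\dots,W_m$, $m\ge1$, be junctions in different windows. On $\partial W_i\cap\partial G$ choose $k_i\ge3$ points so that $\vf$ has different values at cyclically consecutive ones. Join them to a point of $W_i$ by a polygonal star with $k_i$ legs, and cut $\overline G$ along all the stars.

The $i$th star amounts to $k_i-1$ crosscuts, so the Euler characteristics of the pieces add up to at least $2-n+\sum(k_i-1)$. A piece that is not a disk has nonpositive characteristic. Hence at least $\sum(k_i-1)-n$ pieces are disks containing neither $p$ nor $q$.

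The $i$th cut has $k_i$ banks, each formed by two consecutive legs, and $\int d\vf\ne0$ along every bank. The boundary of each of our disks contains a bank, because $G$ is connected. It contains at least two, because $\int d\vf=0$ around it and $d\vf=0$ on $\partial G$. Therefore $2\big(\sum(k_i-1)-n\big)\le\sum k_i$, and $m\le\sum(k_i-2)\le2n$.
\end{proof}

\subsection{The proof of Lemma \ref{main}: a partition of unity}

Let $\delta=\delta_0n^{-2}$, where $\delta_0\le10^{-12}$ is a small absolute constant to be fixed later. Put $r(z)=\min(\delta,\dist(z,\partial G))$. Choose a maximal set of points $z_k\in G$ for which the disks $B(z_k,r_k/20)$, $r_k=r(z_k)$, are disjoint. The disks
$$
Q_k=B(z_k,r_k/4)
$$
form a locally finite cover of $G$. Let $\{\eta_k\}$ be a continuous partition of unity subordinate to it. Call $l$ a \emph{neighbor} of $k$ if $Q_l\cap Q_k\ne\emptyset$; this includes $l=k$. Since $r(\cdot)$ is $1$-Lipschitz, neighbors satisfy
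\begin{equation}\label{nb}
\tfrac35r_k\le r_l\le\tfrac53r_k,\qquad|z_l-z_k|<\tfrac23r_k,
\end{equation}
and each index has a bounded number of them.

Put $R_k=r_k^{3/4}$, so that $R_k\ge1000r_k$. Call $k$ \emph{exceptional} if $B(z_k,4R_k)$ contains $p$, $q$, or a whole component of $\partial G$. For any other $k$, part 1) of Lemma \ref{osc} provides a window $B_k$, with center $z_k$ and radius between $R_k$ and $2R_k$, such that
\begin{equation}\label{circle}
\int_{\partial B_k}|\vf-\vf_{B(z_k,2R_k)}|\,|dz|\lesssim1 .
\end{equation}
Let $W_k$ be the component of $G\cap B_k$ that contains $z_k$. If $W_k$ is a junction, we also call $k$ exceptional. The remaining indices are \emph{regular}.

Consider the exceptional $k$ with $t/2<r_k\le t$. Mark $p$, $q$, and one point on each component of $\partial G$. Among the windows $B_k$ belonging to these indices, take a maximal family with disjoint closures and mark their centers as well. By Lemma \ref{count} we have marked at most $3n+2$ points, and each of our $z_k$ is within $4t^{3/4}$ of one of them. So there are $\lesssim nt^{-1/2}$ such indices. Summing over $t=2^{-j}\delta$ gives
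\begin{equation}\label{exc}
\sum_{k\text{ exceptional}}r_k\lesssim n\delta^{1/2}\lesssim1 .
\end{equation}

\subsection{The modification of $\vf$}

To each regular $k$ we attach a number $a_k$. If $r_k=\delta$, we call $k$ \emph{wide} and let $a_k$ be the mean of $\vf$ over $Q_k$.

If $r_k<\delta$, we call $k$ \emph{narrow}, and let $V_k$ be the component of $G\cap B(z_k,2r_k)$ that contains $z_k$. An arc of $\partial G$ joins the circles of radii $r_k$ and $2r_k$ about $z_k$. In this situation Beurling's projection theorem \cite[Chapter III]{GM} says that $\partial V_k\cap\partial G$ has harmonic measure at least $2\kappa_0$ in $V_k$ at $z_k$, where $\kappa_0>0$ is absolute. Since $V_k\subset W_k$, the function $\vf$ takes at most two values on this set. We choose one of them, $a_k$, so that
\begin{equation}\label{hm}
\omega\big(z_k,\ \partial V_k\cap\partial G\cap\{\vf=a_k\},\ V_k\big)\ge\kappa_0 .
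\end{equation}

In both cases the function $a_k-\vf$ on $Q_k$ does not depend on the branch of $\vf$. For all but finitely many $k$ it is zero, because $\vf$ is constant on $B(z_k,4R_k)$ once $r_k$ is small enough. Define
$$
\psi=\vf+\sum_{k\text{ regular}}\eta_k(a_k-\vf),\qquad\theta=\im\psi\pmod{2\pi}.
$$
Then $\theta:\bC\setminus\{p,q\}\to\bR/2\pi\bZ$ is continuous, and it has degree $\pm1$ on every Jordan curve that separates $p$ from $q$. The set $\Theta=\theta(\bC\setminus G)$ has at most $n$ elements.

For $s\notin\Theta$, the set $\theta^{-1}(s)\cup\{p,q\}$ is a compact subset of $G$ that meets every such Jordan curve. Distinct components of a compact plane set can be separated by a Jordan curve missing the set, so $p$ and $q$ lie in one component. Put
$$
u=d_G(p,\cdot),\qquad d=u(q),\qquad\Phi=(u,\theta),
$$
where $\Phi$ is considered only on $\{0<u<d\}$. It follows that the range of $\Phi$ contains $(0,d)\times\{s\}$ for every $s\notin\Theta$. Therefore
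\begin{equation}\label{area}
2\pi d\le\operatorname{area}\bigcup_k\Phi(Q_k).
\end{equation}

\subsection{The estimate of the area}

We keep only the indices $k$ for which $Q_k$ meets $\{u<d\}$, and divide them into three classes. Note that the oscillation of $u$ on $Q_k$ is at most $r_k/2$.

\smallskip

\emph{Class 1: $k$ has an exceptional neighbor.} Here $\operatorname{area}\Phi(Q_k)\le\pi r_k$. By \eqref{nb} and \eqref{exc}, this class contributes $\lesssim1$ to \eqref{area}.

\smallskip

For all other $k$ we have $\psi=\sum_l\eta_la_l$ on $Q_k$, where the $a_l$ are computed from one branch of $\vf$. So $\psi(Q_k)$ lies in the convex hull of the numbers $a_l$ attached to the neighbors of $k$.

\smallskip

\emph{Class 2: all neighbors of $k$ are regular, and one of them is wide.} Then $r_l\approx\delta$ for every neighbor $l$. With $B=B(z_k,10\delta)$ we have
$$
\delta\,|a_l-\vf_B|\lesssim P(z_k,10\delta).
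$$
For wide $l$ this is part 1) of Lemma \ref{osc}. For narrow $l$ it is part 2), since $\vf=a_l$ on an arc of $\partial G$ that runs from $\overline{B(z_k,3\delta)}$ to $\partial B(z_k,5\delta)$. Hence $\operatorname{area}\Phi(Q_k)\lesssim P(z_k,10\delta)$.

The points $z_k$ of this class lie in $B(p,d+\delta)$, at mutual distances $\gtrsim\delta$, so there are $\lesssim(1+d/\delta)^2$ of them. Given $w$, the $j$th nearest one to $w$ satisfies $\delta+|w-z_k|\gtrsim\delta\sqrt j$. The contribution of this class is therefore at most a constant times
$$
\int\sum_k\frac{\delta^2}{(\delta+|w-z_k|)^2}\,d\mu(w)\lesssim\log(2+d/\delta).
$$

\smallskip

\emph{Class 3: all neighbors of $k$ are regular and narrow.} For a neighbor $l$, \eqref{nb} gives $z_l\in W_k$ and $V_l\subset B(z_k,4r_k)$, so $V_l\subset W_k$. Thus $a_l$ is one of the at most two values of $\vf$ on $\partial W_k\cap\partial G$. Put $\Delta_k=\max_l|a_l-a_k|$, the maximum being over the neighbors. Only finitely many $\Delta_k$ are nonzero.

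Suppose $\Delta_k>0$. Let $c_0,c_1$ be the two values, and $I_0,I_1$ the corresponding arcs of $\partial W_k$. By \eqref{hm}, the maximum principle, and Harnack's inequality in $B(z_k,r_k)$, both arcs have harmonic measure at least $\kappa_0/5$ in $W_k$ at $z_k$. Each $c_j$ is the value of $\vf$ on an arc of $\partial G$ running from $\overline{B(z_k,4r_k)}$ to $\partial B(z_k,R_k)$. So part 2) of Lemma \ref{osc} and \eqref{circle} give
$$
\int_{\partial B_k}|\vf-c_j|\,|dz|\lesssim1 .
$$

Now apply Lemma \ref{channel} to $\vf$ in $W_k$. Since $\vf=c_j$ on $I_j\setminus\partial B_k$, the boundary terms are $\lesssim(r_k/R_k)^8=r_k^2$. Write
$$
D(z,\rho)=\{w\in G:d_G(z,w)<\rho\}.
$$
As $d_{W_k}\ge d_G$, the part of the area integral outside $D(z_k,R_k/20)$ is also $\lesssim r_k^2$. Splitting the rest into dyadic shells, we obtain an absolute constant $C_1$ with
\begin{equation}\label{density}
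\Delta_k\le C_1\sup_{r_k\le\rho\le R_k/10}\ \frac1\rho\int_{D(z_k,\rho)}|\nu|\,dA+C_1r_k .
\end{equation}

If $\Delta_k\le2C_1\delta$, then $\theta(Q_k)$ lies within $2C_1\delta$ of $\Theta$. All such $k$ together contribute at most $4C_1n\delta d$ to \eqref{area}. We fix $\delta_0$ so that this is at most $d$.

For each of the finitely many remaining $k$, \eqref{density} gives $\rho_k\in[r_k,R_k/10]$ such that
$$
\rho_k\Delta_k\lesssim\int_{D_k}|\nu|\,dA,\qquad D_k=D(z_k,\rho_k).
$$
Select disjoint sets $D_i$ greedily, in order of decreasing radius. Every $D_k$ then meets a selected $D_i$ with $\rho_i\ge\rho_k$. For such a pair, $Q_k$ and the centers $z_l$ of the neighbors of $k$ lie in $D(z_i,3\rho_i)\subset W_i$. Moreover $V_l\subset B(z_i,6\rho_i)\subset B_i$, and hence $V_l\subset W_i$.

So, for a branch of $\vf$ in $B_i$, every such $a_l$ is one of the two values of $\vf$ on $\partial W_i\cap\partial G$, and these differ by $\Delta_i$ in modulus. All the sets $\Phi(Q_k)$ assigned to one $i$ thus lie in a single rectangle of area at most $6\rho_i\Delta_i$. Since the selected sets are disjoint, $\sum_i\rho_i\Delta_i\lesssim\|\nu\|_1\le1$.

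\smallskip

Adding the three classes, we get from \eqref{area}
$$
2\pi d\le d+C\log(2+d/\delta)\le d+C\log(2+d)+C\log(1/\delta).
$$
Hence $d\lesssim\log(1/\delta)\lesssim\log n$, and Lemma \ref{main} is proved.

\section{Examples: the lower bound and the proof of Theorem \ref{infinite}}

By a \emph{network} we mean a connected union $S$ of finitely many closed segments and closed solid rectangles. The distance $d_S$ is defined by the lengths of paths in $S$. A function $F$ is \emph{admissible} for $S$ if it is analytic, with $|F'|\le1$, in some neighborhood of $S$. Put
$$
\Pi=\{x+iy:0\le x\le1,\ |y|\le1\}.
$$

\begin{prop}\label{net}
For every integer $m\ge50$ there is a network $S_m\subset\Pi$, containing $0$ and $1$, such that

\textup{1)} the complement of $S_m$ has at most $\exp(Cm^2\log m)$ components\textup{;}

\textup{2)} $d_{S_m}(0,1)\ge m/20$\textup{;}

\textup{3)} $|F(z)-F(0)|\le C$ for all $z\in S_m$ and all admissible $F$.
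\end{prop}

\begin{proof}[Proof of the lower bound in Theorem \textup{\ref{rate}}, assuming Proposition \textup{\ref{net}}]
The components of the complement of $S_m$ in the sphere are simply connected. From each of them remove a closed Jordan region that contains all its points at distance at least $\eta$ from $S_m$. What remains of the sphere is a plane domain $O_\eta$, which contains $S_m$ and lies in its $\eta$-neighborhood.

By 3), $X_{O_\eta}(0,1)\le C$. By 2), the Arzel\`a--Ascoli theorem and the lower semicontinuity of length, $\liminf_{\eta\to0}d_{O_\eta}(0,1)\ge m/20$. Thus $\Lambda(n)\gtrsim m$ whenever $\log n\ge Cm^2\log m$. This gives the bound for large $n$. For the other $n$ it follows from $\Lambda(n)\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{infinite}}, assuming Proposition \textup{\ref{net}}]
For $j\ge1$ put $m_j=2^{j+5}$ and $\sigma_j=1/m_j$. Let $x_1=0$ and $x_{j+1}=x_j+3\sigma_j$. Let $O_j$ be the open $\eta_j$-neighborhood of the network
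$$
[x_j,x_j+\sigma_j]\ \cup\ (x_j+\sigma_j+\sigma_jS_{m_j})\ \cup\ [x_j+2\sigma_j,x_{j+1}].
$$
As above, we can choose $\eta_j<\sigma_j/10$ so small that every path in $O_j$ crossing the strip $x_j+\sigma_j/2\le x\le x_{j+1}-\sigma_j/2$ has length at least $1/30$. No other $O_i$ meets this strip. Hence the bounded domain $O=\bigcup_jO_j$ has infinite interior diameter.

By 3), the $X_O$-diameter of $O_j$ is $\lesssim\sigma_j$. Consecutive sets $O_j$ intersect, so the $X_O$-diameter of $\bigcup_{i\ge j}O_i$ is also $\lesssim\sigma_j$. Each $O_j$ is a finite union of bounded convex sets, on which $X_O$ is the Euclidean distance. Therefore $(O,X_O)$ is totally bounded, and $J_p$ is compact by Section \ref{sec2}.
\end{proof}

We turn to Proposition \ref{net}. A segment will be replaced by a network that adds about $1/m$ to the interior distance and only $O(1/m^2)$ to the analytic one, and the replacement will be repeated $m^2$ times. The layered form of the construction was suggested by the laminates used in counterexamples to $L^1$ estimates \cite{CFM}.

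\subsection{The construction}

Put
$$
M=m^2,\qquad\ell=2m(M+1),\qquad\alpha=m+i,\qquad\beta=-\frac{i\alpha}m=\frac1m-i .
$$
For $1\le k\le M$ consider the rectangle
\begin{equation}\label{rect}
\mathcal R_k=\{2mk+s\alpha+t\beta:\ 0\le s,t\le1\}.
\end{equation}
It lies in the strip $|y|\le1$. It touches $y=1$ only at its top corner $2mk+\alpha$, and $y=-1$ only at its bottom corner $2mk+\beta$. With $s_j=(2j-1)/(2M)$, $1\le j\le M$, call the points $e_{k,j}=2mk+s_j\alpha$ the \emph{entrances} of $\mathcal R_k$, and the points $e_{k,j}+\beta$ its \emph{exits}.

We draw the following segments, called \emph{wires}. For $k<M$, join $e_{k,j}+\beta$ to $e_{k+1,j}$. These wires have length $|2m-\beta|$, and
\begin{equation}\label{wire}
2m-1/m\le|2m-\beta|\le2m .
\end{equation}
Also join the entrances of $\mathcal R_1$ horizontally to the line $x=0$, and the exits of $\mathcal R_M$ horizontally to the line $x=\ell$. These wires have length at most $3m$.

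The function $x-my$ maps $\mathcal R_k$ onto $[2mk,2mk+m+1/m]$, and it increases along every wire from left to right. The wires in any one gap are parallel. Hence the rectangles are disjoint, the wires are disjoint, and wires meet rectangles only at their endpoints. We call this figure a \emph{layer}.

Reflect the layer in $y=1$, reflect the new layer in $y=3$, and continue until there are $m^3$ layers. Add two vertical \emph{bars}, on the lines $x=0$ and $x=\ell$, that span the whole height $-1\le y\le2m^3-1$. The result is a \emph{cell}. In a cell, the copies of $\mathcal R_k$ form a zigzag chain $Z_k$, in which the top corner of each rectangle is the bottom corner of the next. Let $\Gamma$ consist of $m^2$ translated cells in a row, adjacent cells sharing a bar. It joins $0$ to $L=m^2\ell$.

Cut every wire of $\Gamma$ into $m^{13}$ equal parts, and ignore the $m^{11}$ parts nearest to each end. Shrink each of the other parts about its midpoint by the factor $1-m^{-2}$. The segments so obtained are the \emph{slots}. They fill at least the fraction $1-3m^{-2}$ of each wire.

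The boxes $a+(b-a)\Pi$ built on the slots $[a,b]$ are disjoint and lie in $L\Pi$, and each meets $\Gamma$ only in its own slot. To see this, put $h=1/(2m^4)$. The wires, the wires with their ignored ends removed, the bars and the sides of the rectangles all have endpoints in $h(\bZ+i\bZ)$ and length at most $2m^3$. Two disjoint segments of this kind are at distance at least $h^2/(2m^3)=m^{-11}/8$. A slot has length at most $3m^{-12}$, which is less than half of that distance.

Now let $S^0=[0,1]$. Given a network $S^N\subset\Pi$ containing $0$ and $1$, replace every slot $[a,b]$ of $\Gamma$ by $a+(b-a)S^N$. Call the result $\Gamma^N$, and put $S^{N+1}=L^{-1}\Gamma^N\subset\Pi$. Each inserted copy meets the rest of $\Gamma^N$ only at $a$ and $b$. We take
$$
S_m=S^{m^2}.
$$
Each step multiplies the number of segments and rectangles by at most $m^C$, and $K$ segments and rectangles cut the plane into $O(K^2)$ parts. This proves 1).

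\subsection{The estimate of the interior distance}

Let $D_N=d_{S^N}(0,1)$. Traversing a wire of length $w$, after its modification in $\Gamma^N$, requires length at least $(1-3m^{-2})wD_N$.

A path from $0$ to $L$ in $\Gamma^N$ crosses every cell. In doing so it traverses a modified wire between $Z_k$ and $Z_{k+1}$ for each $k<M$. It also runs inside $Z_k$ from an entrance to an exit for each $k\le M$. The coordinate $t$ in \eqref{rect} extends by reflection to a continuous function on $Z_k$, equal to $0$ at the entrances and to $1$ at the exits. Its gradient has size $1/|\beta|\le1$, so each of these runs has length at least $1$. By \eqref{wire},
$$
\ell D_{N+1}\ge(M-1)\Big(2m-\frac1m\Big)\Big(1-\frac3{m^2}\Big)D_N+M,
$$
and therefore
$$
D_{N+1}\ge\Big(1-\frac6{m^2}\Big)D_N+\frac1{3m}.
$$
Iteration gives $D_{m^2}\ge\frac m{18}(1-e^{-6})\ge m/20$, which is 2).

\subsection{The estimate of admissible functions}

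Let $X_N\ge1$ be the supremum of $|F(1)-F(0)|$ over the functions admissible for $S^N$. We claim that
\begin{equation}\label{rec}
X_{N+1}\le(1+Cm^{-2})X_N .
\end{equation}
Let $F$ be admissible for $\Gamma^N$. By scaling in the slots, the endpoints $a,b$ of any wire satisfy
\begin{equation}\label{onwire}
|F(b)-F(a)|\le X_N|b-a| .
\end{equation}

Fix a cell. A point of one of its rectangles can be joined to the left bar, within its own layer, through at most $M$ rectangles and $M$ wires. Each of these has diameter $\lesssim m$, and the bar has length $2m^3$. Hence
\begin{equation}\label{crude}
|F(z)-F(z')|\lesssim m^3X_N
\end{equation}
for all $z,z'$ in the bars and rectangles of the cell.

Analyticity enters through the following identity. Consider a rectangle $\{z+s\alpha+t\beta\}$ of the cell. Integrating $\beta F'(z+s\alpha+t\beta)$ over $0\le s,t\le1$ in the two orders gives
$$
\int_0^1\big(F(z+s\alpha+\beta)-F(z+s\alpha)\big)\,ds
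=\frac\beta\alpha\int_0^1\big(F(z+\alpha+t\beta)-F(z+t\beta)\big)\,dt .
$$
Replacing the left integral by the mean over the points $s_j$ causes an error $O(|\alpha|/M)=O(1/m)$. On the right, $\beta/\alpha=-i/m$ and $|\beta|\le2$. So the mean of $F$ over the exits, minus its mean over the entrances, equals
\begin{equation}\label{one}
-\frac im\big(F(\text{top corner})-F(\text{bottom corner})\big)+O(1/m).
\end{equation}
In a reflected rectangle, $\alpha$ and $\beta$ are replaced by $\bar\alpha$ and $\bar\beta$. The factor $-i/m$ changes sign and the two corners exchange roles, so \eqref{one} holds there too.

Let $F_k^-$ and $F_k^+$ be the means of $F$ over all entrances and over all exits of $Z_k$. When \eqref{one} is averaged over the $m^3$ layers, the corner terms telescope. By \eqref{crude},
\begin{equation}\label{chain}
|F_k^+-F_k^-|\lesssim\frac{m^3X_N}{m\cdot m^3}+\frac1m\lesssim\frac{X_N}m .
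\end{equation}

Let $F_0^+$ and $F_{M+1}^-$ be the means of $F$ over the ends of the cell's wires on its left and right bars. By \eqref{wire} and \eqref{onwire}, $|F_{k+1}^--F_k^+|$ is at most $2mX_N$ for $1\le k<M$, and at most $3mX_N$ for $k=0$ and $k=M$. Together with \eqref{chain}, this gives
$$
|F_{M+1}^--F_0^+|\le(\ell+Cm)X_N .
$$
On a bar shared by two cells, the wire ends from the two sides can be paired at distance $1$, so the two means differ by at most $1$. The means on the first and last bars differ from $F(0)$ and $F(L)$, respectively, by at most $2m^3$. Summing over the $m^2$ cells, we obtain
$$
|F(L)-F(0)|\le(L+Cm^3)X_N .
$$
Since $L\ge2m^5$, this proves \eqref{rec}. As $X_0=1$, it follows that $X_N\lesssim1$ for $N\le m^2$.

Finally, let $Y_N$ be the supremum of $|F(z)-F(0)|$ over $z\in S^N$ and over the functions admissible for $S^N$. If $F$ is admissible for $\Gamma^N$, the argument for \eqref{crude} gives $|F(z)-F(0)|\lesssim LX_N$ at every point of $\Gamma$ outside the open slots. On an inserted copy, $F$ differs from its value at the initial point of the slot by at most $LY_N/2$. Thus $Y_{N+1}\le CX_N+Y_N/2$, and $Y_0=1$. Hence $Y_{m^2}\lesssim1$, which is 3). Proposition \ref{net} is proved.

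\end{document}
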